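\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\ii{{\rm i}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Bx}{Box}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\mir}{mir}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Central charges via Brion's formula]{Central charges in local mirror symmetry via Brion's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

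\begin{abstract}
Z.~Han proved that the A-brane and B-brane integral structures agree for a toric Calabi-Yau Deligne-Mumford stack and its Hori-Vafa mirror. We give a short direct proof. The period integral is cut off to a moment polyhedron and integrated term by term with Brion's formula, which produces the whole Gamma series at once. The argument uses no differential equations, hypergeometric duality, asymptotic expansions or Mellin-Barnes integrals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Toric Calabi-Yau stacks and their mirrors}

Let $\Delta\subset\R^d$ be a lattice polytope of dimension $d$. Put $r=d+1$, $N=\Z^r$ and $M=N^\vee$, and write $c=(\bar c,\deg c)$, where $\deg$ is the last coordinate on $N$. Let $C$ be the cone over $\Delta\times\{1\}$ and $C^\circ$ its interior. Choose lattice points $v_1,\dots,v_n$ of $\Delta\times\{1\}$, among them all the vertices, and a regular triangulation $\Sigma$ of $C$ whose rays are generated by some of the $v_i$. These data define a smooth toric Calabi-Yau Deligne-Mumford stack $\PP_{\mathbf\Sigma}$, see \cite{BCS}. We do not require $\Delta$ to be reflexive or $\Sigma$ to be unimodular.

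The Hori-Vafa mirror of $\PP_{\mathbf\Sigma}$ is the family of hypersurfaces $Z_f\subset(\C^*)^d$ cut out by
\[
f(z)=f_x(z)=\sum_{i=1}^n x_iz^{\bar v_i}.
\]
When all $x_i$ are positive, the cycle mirror to the structure sheaf $\cO$ is $\R_{>0}^d$. The cycle $\mir(\cL_a)$ mirror to $\cL_a=\cO(\sum a_iD_i)$, $a\in\Z^n$, is obtained by transporting $\R^d_{>0}$ along the loop
\begin{equation}\label{loop}
\theta\mapsto(x_1e^{-2\pi\ii a_1\theta},\dots,x_ne^{-2\pi\ii a_n\theta}),\qquad 0\le\theta\le1.
\end{equation}

\subsection{Central charges and the main theorem}

Building on a conjecture of Hosono \cite{Hosono}, Han \cite{Han} attaches a central charge to branes on either side. It is a collection of functions of $x$ indexed by $c\in C^\circ\cap N$, and it solves the better-behaved GKZ system $\mathrm{bbGKZ}(C^\circ,0)$. The A-brane central charge $Z^{A,L}$ of a cycle $L$ consists of period integrals over $L$. The B-brane central charge $Z^{B,\mathcal E}$ of a class $\mathcal E\in K_0(\PP_{\mathbf\Sigma})$ is the Euler pairing of $\mathcal E$ with a cohomology-valued Gamma series. The central charges of the mirror cycles, and those of the classes in $K_0(\PP_{\mathbf\Sigma})$, generate the two integral structures. Section \ref{sec:charges} contains the definitions.

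We give a new proof of the main result of \cite{Han}.

\begin{theorem}[{\cite[Theorem 1.5, Corollary 5.5]{Han}}]\label{main}
Let $x\in\R^n_{>0}$ be close to the large radius limit of $\Sigma$. For all $a\in\Z^n$ and all $c\in C^\circ\cap N$,
\[
Z_c^{A,\mir(\cL_a)}=Z_c^{B,\cL_a}
\]
as holomorphic functions near $x$. Hence the A-brane and B-brane integral structures coincide.
\end{theorem}

\subsection{Relation to Brion's formula}

Up to a constant, the period over $\R^d_{>0}$ is the value at $b=c$ of
\begin{equation}\label{defI}
\cI(b)=\int_{M_\R}e^{\langle y,b\rangle-W(y)}\,dy,\qquad W(y)=\sum_{i=1}^nx_ie^{\langle y,v_i\rangle}.
\end{equation}
We restrict this integral to the polyhedron $P_R$ on which every term of $W$ is at most $R$. Since all $v_i$ have degree one, changing $R$ only translates $P_R$, and its normal fan is always $\Sigma$. On $P_R$ we may expand $e^{-W}$ in its Taylor series. Each term is the integral of an exponential over a polyhedron, which Brion's formula writes as a sum over the vertices. Letting $R\to\infty$ gives an exact series for $\cI(b)$ when $b$ is generic. By the reflection formula for the Gamma function, this series is the B-brane central charge written as a sum over torus fixed points. Averaging over a small circle of values of $b$ around $c$ finishes the proof for $\cO$. The other line bundles follow by monodromy, as in \cite{Han}.

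\subsection{Comparison with related results}

The proof in \cite{Han} has two parts. The leading term of each period is found by the tropical method of Abouzaid, Ganatra, Iritani and Sheridan \cite{AGIS}. This takes a subdivision of the cycle, inclusion-exclusion, a Riemann-Roch computation of volumes and a Beta function identity. The duality theorem of Borisov and Han \cite{BHan}, together with the identification of their pairing with the inverse Euler pairing, then recovers the period from the leading terms. We compute all terms at the same time, so neither part is needed.

The closest model for our argument is Iritani's proof of the analogous theorem for compact weak Fano toric orbifolds \cite[Theorem 4.14]{I1}. From it we take the plan of perturbing the exponent and comparing with a sum over fixed points. The use of the integral \eqref{defI} in the present setting is also his suggestion, recorded in \cite[\S1.1]{Han}. Perturbing the exponent is standard for GKZ systems as well \cite{SST}.

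Series expansions like our Theorem \ref{expansion} are known. Iritani \cite{I1}, and Klausen \cite{Klausen} for Feynman integrals, start from a basis of solutions of the differential equations and find the coefficients from limits. Asakura and Matsubara-Heo \cite{AM} expand periods of projective hypersurfaces by means of connection formulas between triangulations. Aleshkin, Fang and Wang \cite{AFW} treat toric Fano orbifolds without differential equations, by passing through a Fourier transform. What we have not seen elsewhere is the derivation by truncation in Section \ref{sec:expansion}. It replaces these tools by the Taylor series of the exponential and one elementary estimate. Iritani observes in \cite[Example 4.13]{I2} that his formula reduces to the Duistermaat-Heckman formula in the large radius limit. Our proof goes the other way, since Brion's formula is the equivariant form of the latter.

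\subsection{Organization of the paper}

Sections \ref{sec:prelim} and \ref{sec:charges} recall definitions. Section \ref{sec:expansion} expands the period, and Section \ref{sec:matching} proves Theorem \ref{main}. Appendix \ref{app:vertex} proves the two classical formulas that we use. Appendix \ref{app:transport} constructs the parallel transport of the noncompact cycle $\R^d_{>0}$, which is taken for granted in \cite{Han}.

\section{Toric stacks, orbifold cohomology and the Euler pairing}\label{sec:prelim}

\subsection{Cones and the large radius region}

We identify a cone of $\Sigma$ with the set of indices of its rays. A cone is \emph{interior} if it meets $C^\circ$. The letter $\sigma$ on its own always denotes a maximal cone, and $\Vol_\sigma=|\det(v_i)_{i\in\sigma}|$. For $b\in N_\C$, define $b^\sigma\in\C^n$ by
\[
b=\sum_{i\in\sigma}b^\sigma_iv_i,\qquad b^\sigma_j=0\quad(j\notin\sigma).
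\]
Then $\sum_ib_i^\sigma=\deg b$, and $\Vol_\sigma b^\sigma\in\Z^n$ if $b\in N$.

Fix an integer $\alpha\ge2$ larger than all $|(v_j)^\sigma_i|$, and put
\[
\varepsilon=\min\{(3n\alpha^{r\alpha})^{-1},(8n)^{-n}\},\qquad q_{\sigma,j}=x_j\prod_{i\in\sigma}x_i^{-(v_j)_i^\sigma}.
\]
We work in the region
\[
U=\{\log x\in\C^n:\ |q_{\sigma,j}|<\varepsilon\text{ for all $\sigma$ and all }j\notin\sigma\}.
\]
It is convex and invariant under imaginary translations. If heights $\psi_i$ induce $\Sigma$, then $U$ contains the point $x_i=t^{-\psi_i}$ for all large $t$. We write $x\in U$ for short, and we use real logarithms when $x$ is positive.

\subsection{Twisted sectors and their cohomology}

Our conventions are those of \cite{BH2,Han}. For $\tau\in\Sigma$, let $\Bx(\tau)$ be the set of lattice points $\gamma=\sum_{i\in\tau}\gamma_iv_i$ with $0\le\gamma_i<1$, and set $\gamma_j=0$ for $j\notin\tau$. These points index the twisted sectors. Put $\sigma(\gamma)=\{i:\gamma_i\ne0\}$.

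The cohomology ring $H_\gamma$ is the quotient of $\C[D_1,\dots,D_n]$ by the linear forms $\sum_i\langle m,v_i\rangle D_i$, $m\in M$, and by the monomials $\prod_{j\in J}D_j$ with $J\cup\sigma(\gamma)\notin\Sigma$. The compactly supported cohomology $H^c_\gamma$ is an $H_\gamma$-module with one generator $F_I$, of degree $|I|$, for each interior cone $I\sqcup\sigma(\gamma)$. The relations are $D_jF_I=F_{I\cup\{j\}}$ for $j\notin I\cup\sigma(\gamma)$, where $F_J=0$ if $J\cup\sigma(\gamma)\notin\Sigma$. The integral $\int_\gamma:H^c_\gamma\to\C$ vanishes outside the top degree $r-|\sigma(\gamma)|$, and
\begin{equation}\label{normalization}
\frac1{|\Bx(\sigma(\gamma))|}\int_\gamma F_{\sigma\setminus\sigma(\gamma)}=\frac1{\Vol_\sigma}\qquad\text{for }\sigma\supseteq\sigma(\gamma).
\end{equation}

\subsection{Euler characteristic pairing}

The line bundles $\cL_a$ generate the group $K_0(\PP_{\mathbf\Sigma})$, see \cite{BH1}. Their Euler pairing with $u=(u_\gamma)\in\bigoplus_\gamma H^c_\gamma$ is
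\begin{equation}\label{euler}
\chi(ch(\cL_a),u)=\sum_\gamma\frac1{|\Bx(\sigma(\gamma))|}\int_\gamma\Td(\gamma)\,e^{-\sum_ia_i(D_i+2\pi\ii\gamma_i)}\,u_\gamma,
\end{equation}
where\footnote{The phases $e^{-2\pi\ii\gamma_i}$ in the Todd class are left implicit in \cite{Han}. They come from the Chern characters in the Riemann-Roch formula of \cite[\S4]{BH2}. An index outside the star of $\sigma(\gamma)$ contributes the factor $1$.}
\[
\Td(\gamma)=\frac{\prod_{i\notin\sigma(\gamma)}D_i}{\prod_{i=1}^n(1-e^{-D_i-2\pi\ii\gamma_i})}.
\]

\section{Central charges}\label{sec:charges}

From now on $c$ is a lattice point of $C^\circ$.

\subsection{A-brane central charges}

\begin{definition}
The A-brane central charge of a cycle $L$ is given by
\[
Z^{A,L}_c=\frac{(-1)^d}{(2\pi\ii)^{d+1}}\int_L\omega_c,\qquad
\omega_c=(-1)^{\deg c-1}(\deg c-1)!\,\frac{z^{\bar c}}{f^{\deg c}}\bigwedge_{k=1}^d\frac{dz_k}{z_k}.
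\]
\end{definition}

Let $x$ be positive and write $y=(\log z,s)$ in \eqref{defI}. Then $W=e^sf(z)$, and the integral over $s$ equals $(\deg c-1)!\,z^{\bar c}f^{-\deg c}$. Therefore
\begin{equation}\label{AI}
Z_c^{A,\R^d_{>0}}=\kappa(c)\,\cI(c),\qquad\text{where }\ \kappa(b)=\frac{e^{-\pi\ii\deg b}}{(-2\pi\ii)^r}.
\end{equation}
Convergence is checked in \S\ref{sec:truncation}.

\subsection{B-brane central charges}

For $l\in\Q^n$ put $\tau(l)=\{i:l_i\notin\Z_{\ge0}\}$ and $I(l)=\{i:l_i\in\Z_{<0}\}$. Let
\[
\Lambda_c=\Big\{l\in\Q^n:\ \sum_il_iv_i=-c,\ \ \tau(l)\in\Sigma\Big\}.
\]
The fractional parts of $l\in\Lambda_c$ define a twisted sector $\gamma(l)=\sum_i\{l_i\}v_i$, and $\tau(l)=I(l)\sqcup\sigma(\gamma(l))$. The cone $\tau(l)$ is interior, because its linear span contains the point $c+\sum_{j\notin\tau(l)}l_jv_j$ of $C^\circ$.

\begin{definition}
The Gamma series with compact support is
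\begin{equation}\label{gammaseries}
\Gamma^\circ_c=\sum_{l\in\Lambda_c}\ \prod_{i=1}^n\frac{x_i^{l_i+D_i/2\pi\ii}}{\Gamma(1+l_i+D_i/2\pi\ii)}\Big(\prod_{i\in I(l)}D_i^{-1}\Big)F_{I(l)}.
\end{equation}
Its $l$-th term lies in $H^c_{\gamma(l)}$, and each $D_i^{-1}$ cancels a zero of $1/\Gamma$. The B-brane central charge of $\mathcal E\in K_0(\PP_{\mathbf\Sigma})$ is $Z^{B,\mathcal E}_c=\chi(ch(\mathcal E),\Gamma_c^\circ)$.
\end{definition}

This is the series of \cite{Han} without the terms with $\tau(l)\notin\Sigma$, which vanish. We apply $\chi$ term by term. The proof will show that the resulting series converges on $U$.

\subsection{Comments on the integral structures}\label{sec:comments}

The B-brane integral structure is the group $Z^B(K_0(\PP_{\mathbf\Sigma}))$. By results of Borisov and Horja \cite{BH2}, it has rank $\operatorname{vol}(\Delta)$ and spans the solutions of $\mathrm{bbGKZ}(C^\circ,0)$. This justifies the name, but our proof does not use it.

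On the A-side, \cite{Han} writes $H_d((\C^*)^d\setminus Z_f,\Z)$ for the group of branes. As explained in \cite[\S3.3, \S5]{Han}, the theorem concerns the sublattice generated by the cycles $\mir(\cL_a)$, and it says that $Z^A$ maps this sublattice onto $Z^B(K_0(\PP_{\mathbf\Sigma}))$. Theorem \ref{main} has the same meaning here, and we make no claim about other cycles. The mirror cycles are noncompact and cannot be replaced by compact ones. Indeed, for $\Delta=[0,1]$ each $\omega_c$ has only one pole on $\PP^1$, so all its compact periods vanish.

\section{Expansion of period integrals via Brion's formula}\label{sec:expansion}

Call $b\in N_\C$ \emph{generic} if $\re b\in C^\circ$ and $\Vol_\sigma b_i^\sigma\notin\Z$ for all $\sigma$ and all $i\in\sigma$. Given such $b$, a maximal cone $\sigma$ and nonnegative integers $k=(k_j)_{j\notin\sigma}$ with sum $|k|$, put
\[
p=\Big(b+\sum_{j\notin\sigma}k_jv_j\Big)^\sigma,\qquad
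T_{\sigma,k}(b)=\frac1{\Vol_\sigma}\prod_{j\notin\sigma}\frac{(-x_j)^{k_j}}{k_j!}\prod_{i\in\sigma}x_i^{-p_i}\Gamma(p_i).
\]
We have $\Vol_\sigma(p_i-b_i^\sigma)\in\Z$. So on any compact set of generic $b$ there is a $\delta>0$, independent of $\sigma$ and $k$, such that
\begin{equation}\label{pfacts}
\operatorname{dist}(p_i,\Z)\ge\delta\quad(i\in\sigma),\qquad\qquad\sum_{i\in\sigma}p_i=\deg b+|k|.
\end{equation}

\begin{theorem}\label{expansion}
The series $\sum_{\sigma,k}T_{\sigma,k}(b)$ converges absolutely and locally uniformly for generic $b$ and $x\in U$. If $x$ is positive, its sum is $\cI(b)$.
\end{theorem}

The proof uses the incomplete Gamma function
\begin{equation}\label{incomplete}
\Gamma_R(p)=\sum_{m\ge0}\frac{(-1)^mR^{p+m}}{m!\,(p+m)}=\Gamma(p)-\int_R^\infty t^{p-1}e^{-t}\,dt .
\end{equation}
Both expressions equal $\int_0^Rt^{p-1}e^{-t}dt$ when $\re p>0$, so they agree as meromorphic functions of $p$. Let $T^R_{\sigma,k}$ be obtained from $T_{\sigma,k}$ by replacing $\Gamma$ with $\Gamma_R$. Then $T^R_{\sigma,k}\to T^\infty_{\sigma,k}:=T_{\sigma,k}$ as $R\to\infty$.

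\subsection{Truncation of the domain}\label{sec:truncation}

Let $x\in U$ be positive and $R\ge1$. Define
\[
P_R=\{y\in M_\R:\ x_ie^{\langle y,v_i\rangle}\le R\text{ for all }i\}=P_1+(\log R)\deg .
\]
At the point where $x_ie^{\langle y,v_i\rangle}=R$ for all $i\in\sigma$, we have $x_je^{\langle y,v_j\rangle}=Rq_{\sigma,j}<R$ for $j\notin\sigma$. This point is therefore a vertex of $P_R$ with outer normal cone $\sigma$. These cones cover $C$, so the normal fan of $P_R$ is $\Sigma$.

The recession cone of $P_R$ is $-C^\vee$. Hence for $\re b\in C^\circ$ the integral of $|e^{\langle y,b\rangle}|$ over $P_R$ is finite, and it is proportional to $R^{\re\deg b}$. Since $W>R$ on $P_{R+1}\setminus P_R$, the integral $\cI(b)$ converges absolutely and is holomorphic for $\re b\in C^\circ$.

For generic $b$, Brion's formula (Lemma \ref{brion}) reads
\begin{equation}\label{brionR}
\int_{P_R}e^{\langle y,b\rangle}dy=\sum_\sigma\frac1{\Vol_\sigma}\prod_{i\in\sigma}\frac{(R/x_i)^{b_i^\sigma}}{b_i^\sigma}.
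\end{equation}
On $P_R$ we have $0\le W\le nR$, so the Taylor series of $e^{-W}$ can be integrated term by term. We apply \eqref{brionR} to each of the generic points $b+\sum_{i=1}^nk_iv_i$ and obtain
\[
\int_{P_R}e^{\langle y,b\rangle-W}dy=\sum_{k\in\Z^n_{\ge0}}\ \prod_{j=1}^n\frac{(-x_j)^{k_j}}{k_j!}\ \sum_\sigma\frac1{\Vol_\sigma}\prod_{i\in\sigma}\frac{(R/x_i)^{p_i+k_i}}{p_i+k_i}.
\]
Here $p$ is formed from $\sigma$ and $(k_j)_{j\notin\sigma}$ as above. The double sum converges absolutely, since $|p_i+k_i|\ge\delta$ and the numerators grow at most exponentially in $k$. For fixed $\sigma$ and $i\in\sigma$, the sum over $k_i$ is $x_i^{-p_i}\Gamma_R(p_i)$. Thus
\begin{equation}\label{truncated}
\int_{P_R}e^{\langle y,b\rangle-W}dy=\sum_{\sigma,k}T^R_{\sigma,k}(b).
\end{equation}

\subsection{Removing the truncation}

The left side of \eqref{truncated} tends to $\cI(b)$ as $R\to\infty$. So Theorem \ref{expansion} follows by dominated convergence from the next lemma.

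\begin{lemma}
Let $b$ and $x$ range over compact subsets of the generic locus and of $U$. Then the terms $T^R_{\sigma,k}(b)$ have a summable majorant independent of $b$, $x$ and $R\in[1,\infty]$.
\end{lemma}

\begin{proof}
Each single term is bounded by \eqref{incomplete}. We may therefore assume that $\nu=|k|\ge1$ is so large that $\re p_i\le\alpha\nu$ for all $i$. Put $\rho=\min(R,\nu)$. The series in \eqref{incomplete} gives $|\Gamma_\rho(p_i)|\le\delta^{-1}e^\nu\rho^{\re p_i}$. If $R>\nu$, then $\rho=\nu$, and the substitution $t=\nu s$ gives
\[
|\Gamma_R(p_i)-\Gamma_\rho(p_i)|\le\rho^{\re p_i}\int_1^\infty s^{\alpha\nu-1}e^{-\nu s}ds
\le\rho^{\re p_i}\,\frac{(\alpha\nu-1)!}{\nu^{\alpha\nu}}\le\rho^{\re p_i}\alpha^{\alpha\nu}.
\]
Since $e<\alpha^\alpha$, in all cases $|\Gamma_R(p_i)|\le(1+\delta^{-1})\alpha^{\alpha\nu}\rho^{\re p_i}$.

Multiply these bounds over $i\in\sigma$. By \eqref{pfacts} the total exponent of $\rho$ is $\nu+\re\deg b>0$, so we may then replace $\rho$ by $\nu$. The powers of $x$ in $T^R_{\sigma,k}$ combine to $\prod_{i\in\sigma}x_i^{-b^\sigma_i}\prod_{j\notin\sigma}q_{\sigma,j}^{k_j}$. Hence
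\[
|T^R_{\sigma,k}(b)|\le\mathrm{const}\cdot\nu^{\nu+E}\,\frac{(\alpha^{r\alpha}\varepsilon)^\nu}{\prod_jk_j!},
\]
where $E$ is an upper bound for $\re\deg b$. Finally, $\sum_{|k|=\nu}1/\prod_jk_j!\le n^\nu/\nu!$ and $\nu^\nu\le e^\nu\nu!$. So the bounds with $|k|=\nu$ add up to at most $\mathrm{const}\cdot\nu^E(e/3)^\nu$, which is summable.
\end{proof}

\section{Matching the integral structures}\label{sec:matching}

\begin{theorem}\label{structuresheaf}
The series $Z_c^{B,\cO}$ converges absolutely and locally uniformly on $U$. For positive $x\in U$ it equals $Z_c^{A,\R^d_{>0}}$.
\end{theorem}

\begin{proof}
Fix $l\in\Lambda_c$, and write $\tau,I,\gamma$ for $\tau(l),I(l),\gamma(l)$. Put $s_i=l_i+D_i/2\pi\ii$. By \eqref{euler} and \eqref{gammaseries}, the $l$-th term of $Z^{B,\cO}_c$ is
\[
B_l=\frac1{|\Bx(\sigma(\gamma))|}\int_\gamma g(D)F_I,\qquad
g(D)=\prod_{j\notin\tau}D_j\prod_{i=1}^n\frac{x_i^{s_i}}{(1-e^{-2\pi\ii s_i})\Gamma(1+s_i)}.
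\]
Let $V=\max_\sigma\Vol_\sigma$. The poles of $g$ come from $\Td(\gamma)$, so $g$ is holomorphic on the polydisc $|D_i|<2\pi/V$. By the localization formula (Lemma \ref{localization}), the function
\[
S_l(\lambda)=\sum_{\sigma\supseteq\tau}\frac{g(D)}{\Vol_\sigma\prod_{i\in\sigma\setminus\tau}D_i}\bigg|_{D=-2\pi\ii\lambda^\sigma}
\]
is holomorphic on $\Omega=\{\lambda\in N_\C:\text{ all }|\lambda_i^\sigma|<1/V\}$, and $S_l(0)=B_l$. Note that $\Omega$ does not depend on $l$.

We now evaluate the summand for $\sigma$. Put $b=c+\lambda$ and $k=(l_j)_{j\notin\sigma}$. An index $j\notin\sigma$ has $D_j=0$ and $k_j\in\Z_{\ge0}$, so it contributes $x_j^{k_j}/k_j!$. An index $i\in\sigma$ has $s_i=-p_i$. By the reflection formula, it contributes
\[
\frac{x_i^{-p_i}}{(1-e^{2\pi\ii p_i})\Gamma(1-p_i)}=\frac{e^{-\pi\ii p_i}}{-2\pi\ii}\,x_i^{-p_i}\Gamma(p_i).
\]
By \eqref{pfacts}, the factors $e^{-\pi\ii p_i}/(-2\pi\ii)$ multiply to $(-1)^{|k|}\kappa(b)$. So the summand is exactly $\kappa(b)T_{\sigma,k}(b)$.

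Each pair $(\sigma,k)$ comes from exactly one $l\in\Lambda_c$ with $\tau(l)\subseteq\sigma$, since the equation $\sum l_iv_i=-c$ determines $(l_i)_{i\in\sigma}$. Hence for $\lambda\in\Omega$ with $c+\lambda$ generic,
\begin{equation}\label{regroup}
\sum_{l\in\Lambda_c}S_l(\lambda)=\kappa(c+\lambda)\sum_{\sigma,k}T_{\sigma,k}(c+\lambda).
\end{equation}
Choose a small $\lambda_0$ with $(\lambda_0)^\sigma_i\ne0$ whenever $i\in\sigma$. On the circle $\lambda=e^{\ii\theta}\lambda_0$ the point $c+\lambda$ is generic. By Theorem \ref{expansion}, the series \eqref{regroup} converges absolutely and uniformly there, locally uniformly in $x\in U$. Take mean values over the circle. The left side gives $\sum_lB_l=Z_c^{B,\cO}$, with the asserted convergence. For positive $x$ the right side is the holomorphic function $\kappa(c+\lambda)\cI(c+\lambda)$. Its mean value is $\kappa(c)\cI(c)$, which is $Z_c^{A,\R^d_{>0}}$ by \eqref{AI}.
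\end{proof}

\begin{corollary}[=Theorem \ref{main}]
Near any positive $x\in U$ we have $Z^{A,\mir(\cL_a)}=Z^{B,\cL_a}$ for all $a\in\Z^n$, and the two integral structures coincide.
\end{corollary}

\begin{proof}
The periods of a transported cycle are the analytic continuations of the original periods (Proposition \ref{transport}). The loop \eqref{loop} lifts to a path in $U$ from $\log x$ to $\log x-2\pi\ii a$. So Theorem \ref{structuresheaf} gives
\[
Z_c^{A,\mir(\cL_a)}(x)=Z_c^{B,\cO}(\log x-2\pi\ii a).
\]
The shift multiplies the $l$-th term of \eqref{gammaseries} by $e^{-\sum_ia_i(D_i+2\pi\ii l_i)}$. Since $l_i\equiv\gamma(l)_i$ modulo $\Z$, this is the exponential factor in \eqref{euler}. So the right side is $Z_c^{B,\cL_a}$. As the $\cL_a$ generate $K_0(\PP_{\mathbf\Sigma})$, we conclude that
\[
\sum_{a\in\Z^n}\Z\cdot Z^{A,\mir(\cL_a)}=Z^B(K_0(\PP_{\mathbf\Sigma})).\qedhere
\]
\end{proof}

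\appendix

\section{Two classical formulas}\label{app:vertex}

The first formula is due to Brion \cite{Brion}. The proof by the divergence theorem follows an idea of Barvinok \cite{Barvinok}.

\begin{lemma}\label{brion}
Let $P\subset M_\R$ be a polyhedron with outer normal fan $\Sigma$ and vertices $y_\sigma$. Suppose that $\re b\in C^\circ$ and that $b_i^\sigma\ne0$ whenever $i\in\sigma$. Then
\[
\int_Pe^{\langle y,b\rangle}dy=\sum_\sigma\frac{e^{\langle y_\sigma,b\rangle}}{\Vol_\sigma\prod_{i\in\sigma}b_i^\sigma}.
\]
\end{lemma}

\begin{proof}
Let $E_\tau$ be the integral of $e^{\langle y,b\rangle}$ over the face dual to $\tau\in\Sigma$, with the measure $dy/\prod_{i\in\tau}d\langle y,v_i\rangle$. The integrand decays exponentially on $P$. We show by descending induction on $\tau$ that
\[
E_\tau=\sum_{\sigma\supseteq\tau}\frac{e^{\langle y_\sigma,b\rangle}}{\Vol_\sigma\prod_{i\in\sigma\setminus\tau}b^\sigma_i}.
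\]
This is clear if $\tau$ is maximal. Otherwise $b$ is not in the span of $\tau$, so there is an $m\in\tau^\perp\subseteq M_\R$ with $\langle m,b\rangle\neq0$. The divergence theorem for the vector field $e^{\langle y,b\rangle}m$ on the face gives
\[
\langle m,b\rangle E_\tau=\sum_{j:\ \tau\sqcup\{j\}\in\Sigma}\langle m,v_j\rangle E_{\tau\sqcup\{j\}}.
\]
Insert the induction hypothesis and use $\sum_{j\in\sigma\setminus\tau}\langle m,v_j\rangle b_j^\sigma=\langle m,b\rangle$. The lemma is the case $\tau=\emptyset$.
\end{proof}

The second formula is localization to torus fixed points. We use its combinatorial form, as in \cite[proof of Proposition 2.6]{BH2}, where it is credited to Brion.

\begin{lemma}\label{localization}
Let $\tau=I\sqcup\sigma(\gamma)$ be an interior cone, and let $g$ be holomorphic on a polydisc $B\subset\C^n$ centered at $0$. Then
\[
S(\lambda)=\sum_{\sigma\supseteq\tau}\frac{g(\lambda^\sigma)}{\Vol_\sigma\prod_{i\in\sigma\setminus\tau}\lambda_i^\sigma}
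\]
is holomorphic on $\{\lambda\in N_\C:\text{ all }\lambda^\sigma\in B\}$, and
\[
S(0)=\frac1{|\Bx(\sigma(\gamma))|}\int_\gamma g(D)F_I.
\]
\end{lemma}

\begin{proof}
The summands have at most simple poles, along the spans of the codimension one cones $\omega\supseteq\tau$. Such an $\omega$ is interior, so it lies in exactly two maximal cones $\sigma=\omega\sqcup\{i\}$ and $\sigma'=\omega\sqcup\{i'\}$. We have $\Vol_\sigma\lambda_i^\sigma=-\Vol_{\sigma'}\lambda_{i'}^{\sigma'}$ everywhere, and $\lambda^\sigma=\lambda^{\sigma'}$ on the span of $\omega$. So the poles cancel in pairs, and $S$ is holomorphic.

By scaling $\lambda$, we see that $S(0)$ depends only on the part of $g$ of degree $r-|\tau|$. The same holds for the integral. Both sides vanish on the ideal generated by the forms $\sum_i\langle m,v_i\rangle D_i$, which take the value $\langle m,\lambda\rangle$ at every $\lambda^\sigma$, and by the monomials $\prod_{j\in J}D_j$ with $J\cup\tau\notin\Sigma$. The quotient by this ideal is the cohomology ring of the complete simplicial fan $\Sigma/\tau$. Its part of degree $r-|\tau|$ is spanned by $\prod_{i\in\sigma\setminus\tau}D_i$, for any $\sigma\supseteq\tau$. On this monomial both sides equal $1/\Vol_\sigma$, by \eqref{normalization}.
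\end{proof}

\section{Parallel transport of the positive real locus}\label{app:transport}

We move the cycle so that the dominant monomials of $f$ keep a common argument. This device is familiar from \cite{Abouzaid,AGIS,Hanlon}. Write $xe^\xi=(x_ie^{\xi_i})_i$.

\begin{proposition}\label{transport}
Let $x\in U$ be positive. There are smooth maps $L_\xi:\R^d\to(\C^*)^d$, depending holomorphically on $\xi\in\C^n$ with $\re\xi$ small, such that the following hold for $x'$ near $x$.
\begin{enumerate}
\item $L_0(y)=e^y$, and $L_\xi$ is a section of $z\mapsto\log|z|$ when $\xi$ is imaginary.
\item $|f_{x'e^\xi}(L_\xi(y))|\ge f_x(e^y)/16$ for all $y$.
\item $Z_c^{A,L_\xi}(x'e^\xi)$ converges absolutely and is holomorphic in $(x',\xi)$. For positive $x'$ and real $\xi$ it equals $Z_c^{A,\R^d_{>0}}(x'e^\xi)$.
\end{enumerate}
Thus $\theta\mapsto L_{-2\pi\ii\theta a}$ transports $\R^d_{>0}$ along \eqref{loop}, avoiding the hypersurface even at infinity. It ends at $\mir(\cL_a)=L_{-2\pi\ii a}$, and it continues the periods analytically.
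\end{proposition}

\begin{proof}
Put $w_j(y)=x_je^{\langle y,\bar v_j\rangle}/f_x(e^y)$ and $\eta=1/(8n)$. The $w_j$ are positive, sum to $1$ and have bounded gradients. For every $y$, the set $J=\{j:w_j(y)\ge\eta\}$ is a cone of $\Sigma$. To see this, choose $\sigma$ containing $u=\sum_{j\in J}v_j$. Replacing $x$ by $w$ does not change $q_{\sigma,j}$, so
\[
\varepsilon\le\eta^n\le\prod_{j\in J}w_j=\prod_{j\in J\setminus\sigma}q_{\sigma,j}\prod_{i\in\sigma}w_i^{u_i^\sigma}\le\prod_{j\in J\setminus\sigma}q_{\sigma,j}.
\]
Since $x\in U$, this forces $J\subseteq\sigma$.

Take a smooth function $\beta$ equal to $0$ on $[0,\eta]$ and to $1$ on $[2\eta,1]$. The functions $\rho_J=\prod_{j\in J}\beta(w_j)\prod_{j\notin J}(1-\beta(w_j))$ sum to $1$, and $\rho_J=0$ unless $J\in\Sigma$. For each $J\in\Sigma$ choose a real linear map $m_J:\R^n\to M_\R$, depending only on $(\xi_j)_{j\in J}$, with $\langle m_J(\xi),v_j\rangle=\xi_j$ for $j\in J$. Extend it complex linearly and define
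\[
\phi_\xi=(\bar\phi_\xi,\phi_\xi')=\sum_{J\in\Sigma}\rho_J\,m_J(\xi):\ \R^d\to\C^d\times\C,\qquad L_\xi(y)=e^{y-\bar\phi_\xi(y)}.
\]
Then (1) holds, and
\begin{equation}\label{phase}
\langle\phi_\xi(y),v_j\rangle=\xi_j\qquad\text{whenever }w_j(y)\ge2\eta.
\end{equation}

For (2), we compute
\[
f_{x'e^\xi}(L_\xi(y))=e^{\phi'_\xi}f_x(e^y)\sum_jw_j\zeta_j,\qquad\zeta_j=\frac{x'_j}{x_j}\,e^{\xi_j-\langle\phi_\xi,v_j\rangle}.
\]
If $\re\xi$ is small and $x'$ is near $x$, then $|e^{\phi'_\xi}|\ge1/2$ and all $|\zeta_j|\le2$. By \eqref{phase}, we also have $|\zeta_j-1|\le1/8$ when $w_j\ge2\eta$. Hence $|\sum_jw_j\zeta_j-1|\le1/8+6n\eta=7/8$, which gives (2).

The function $\phi_\xi$ and its first derivatives in $y$ are bounded by a constant times $|\xi|$. Together with (2), this shows that $L_\xi^*\omega_c$ is dominated, locally uniformly in $(x',\xi)$, by a multiple of the integrable function $e^{\langle y,\bar c\rangle}f_x(e^y)^{-\deg c}$. So its integral is holomorphic. For small real $\xi$, the map $y\mapsto y-\bar\phi_\xi(y)$ is an orientation preserving diffeomorphism of $\R^d$, so $L_\xi$ parametrizes $\R^d_{>0}$. This proves (3).
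\end{proof}

\begin{remark}
The cycles themselves satisfy the defining relations of $K_0(\PP_{\mathbf\Sigma})$ found in \cite{BH1}, which are of two kinds. First, let $a'_i=a_i+\langle m,v_i\rangle$ with $m\in M$. Both $\phi_{a'}$ and $\phi_a+m$ satisfy \eqref{phase} for $\xi=a'$, so linear interpolation deforms $\mir(\cL_{a'})$ to $\mir(\cL_a)$ while preserving (2). Second, let $J\notin\Sigma$, and let $e_S$ be the indicator vector of $S\subseteq J$. Near any $y$ some $j\in J$ has $w_j<\eta$, and there $\phi_\xi$ does not depend on $\xi_j$. So the terms of $\sum_{S\subseteq J}(-1)^{|S|}\mir(\cL_{a+e_S})$ cancel in pairs. The sublattice of mirror cycles in \S\ref{sec:comments} is therefore a quotient of $K_0(\PP_{\mathbf\Sigma})$. By Theorem \ref{main} it maps onto $Z^B(K_0(\PP_{\mathbf\Sigma}))$, so its rank is $\operatorname{vol}(\Delta)$, as stated in \cite[\S5]{Han}.
\end{remark}

\end{document}
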